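\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\gB}{\mathfrak B}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\const}{\mathrm{const}}

\title{Superintegrable Systems of Arbitrary Order in a Magnetic Field\\ that Separate in Cartesian Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
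We classify the three-dimensional classical systems with a magnetic field that separate in Cartesian coordinates and have additional integrals polynomial in the momenta. No bound is placed on the order of the integrals. This extends the classification by Marchesiello and \v Snobl from order two to all orders, for both minimal and maximal superintegrability. The maximally superintegrable systems form three explicit families, one of which contains nonconstant magnetic fields. The minimally superintegrable ones include families attached to conics and an exceptional family attached to the quartic with three cusps.
\end{abstract}

\section{Introduction}

An integrable system with three degrees of freedom is superintegrable if it has more than three functionally independent integrals of motion. It is minimally superintegrable if it has exactly four, and maximally superintegrable if it has five. In this paper an integral is always a polynomial in the momenta. We determine all superintegrable systems with nonzero magnetic field whose Hamilton--Jacobi equation separates in Cartesian coordinates.

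The systems of this class with an additional first-order integral were studied in \cite{MSW,MS17}. The classification for integrals of order at most two was completed by Marchesiello and \v Snobl in \cite{MS20}. For higher orders, some families were constructed in \cite{MS18,MS20} by reduction to planar oscillators. To our knowledge no classification was available for any order above two.

Higher-order integrals have received more attention in the absence of a magnetic field. They are commonly built from one-dimensional systems of Heisenberg or ladder type \cite{Mar,MSaW}. Potentials of Heisenberg type include the inverse functions of polynomials \cite{GKNN} and certain fractional powers \cite{Tho,GT}. A method for deriving the determining equations at any given order is developed in \cite{MP} and applied there at order four.

We use the same one-dimensional building blocks, but we do not solve determining equations order by order. We first show that every additional integral comes from a ladder function or from an exact differential in one dimension. The conserved momenta enter these one-dimensional problems linearly, as parameters, and this makes the problems rigid enough to be solved completely.

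We consider the Hamiltonian
\[
H=\tfrac12\big|\vec p+\vec A(\vec x)\big|^2+W(\vec x),\qquad \vec B=\nabla\times\vec A\neq0 .
\]
Up to a choice of gauge and of Cartesian axes, it separates in two cases \cite{SBM,BCR}.

\medskip\noindent\textbf{Case I.} Here $\vec A=(0,0,a_1(x_1)+a_2(x_2))$, the momentum $k=p_3$ is conserved, and
\begin{gather*}
H=h_1+h_2+\tfrac12k^2,\qquad h_j=\tfrac12p_j^2+V_j(x_j)+k\,a_j(x_j),\\
\vec B=(a_2',-a_1',0),\qquad W=V_1+V_2-\tfrac12(a_1+a_2)^2 .
\end{gather*}

\noindent\textbf{Case II.} Here $\vec A=(0,a(x_1),b(x_1))$, the momenta $k_2=p_2$ and $k_3=p_3$ are conserved, and
\begin{gather*}
H=h+\tfrac12(k_2^2+k_3^2),\qquad h=\tfrac12p_1^2+V(x_1)+k_2a(x_1)+k_3b(x_1),\\
\vec B=(0,-b',a'),\qquad W=V-\tfrac12(a^2+b^2).
\end{gather*}
If $1,a,b$ are linearly dependent, a rotation and a change of gauge give Case~I with $V_2=a_2=0$. We therefore reserve the name Case~II for linearly independent $1,a,b$.

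\medskip
The potentials and the coefficients of the integrals are real-analytic. All statements are local, that is, we allow the domain to be shrunk to a small box around a generic point. Integrals may be complex-valued, since their real and imaginary parts are again integrals. Parameters in our formulas may be complex as long as the potentials are real.

Section~\ref{s:1d} solves the one-dimensional problems, and Section~\ref{s:red} reduces superintegrability to them. The classification is given by Theorem~\ref{t:I} in Section~\ref{s:I} and Theorem~\ref{t:II} in Section~\ref{s:II}. In Section~\ref{s:concl} we list the maximally superintegrable systems and compare with earlier results. The hardest step, Proposition~\ref{p:nondeg}, is proved in Appendix~\ref{app}.

\section{One-dimensional problems}\label{s:1d}

By a \emph{pencil} we mean a Hamiltonian $h=\frac12p^2+U$ with $U=V(x)+k\,a(x)$ and $k$ a parameter. It is of one of three kinds:
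\begin{itemize}\itemsep0pt
\item \emph{field-free} if $a$ is constant, in which case we move the constant to the other pencil of Case~I and take $a=0$;
\item \emph{collinear} if $a$ is not constant and $V=ca+\const$;
\item \emph{nondegenerate} if $1,a,V$ are linearly independent.
\end{itemize}

\subsection{Exact functions}

Let $\cO$ be the ring of holomorphic functions of $x$ on a small disc. Write $E$ for the value of $h$, and put
\[
\ell=E-U,\qquad \cL G=2\ell G'+\ell'G,\qquad {}'=\partial_x .
\]
We call $N$ \emph{exact} if $N=\cL G$ for some $G\in\cO\otimes\C(E,k)$. Equivalently, $N\,dx/(2\sqrt\ell)=d(\sqrt\ell\,G)$.

A polynomial in $p$ has the form $G_0(x,h)+pG(x,h)$, and its time derivative is $pG_0'+\cL G$. Thus the exact functions are the time derivatives that are even in $p$, with denominators in $h,k$ allowed. If $U'\neq0$, the conserved polynomials are the polynomials in $h$. Indeed, if $\cL G=0$ then $\ell G^2$ is independent of $x$ and vanishes at $E=U(x)$, so $G=0$.

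A \emph{relation} is a nonzero pair $(\gamma,\beta)\in\C(E,k)^2$ such that $\gamma+\beta a$ is exact. For a collinear pencil an affine change of $E$ makes $\ell$ a multiple of $E-a$. Hence the next two lemmas cover the field-free and collinear pencils. For a nonconstant function $u$ put
\[
\cH(u)=\spn\big\{u^n,\ (u-z)^{-n-1/2}\ :\ n=0,1,2,\dots,\ z\in\C\big\},
\]
and let $\cH_0(u)$ be the span of the same functions with all $(u-z)^{-1/2}$ omitted.

\begin{Lemma}\label{l:heis}
Let $\ell=E-u$. A function $g(x)$ is exact if and only if $\int g\,dx\in\cH(u)$. The functions $1$ and $u$ are both exact if and only if $x\in\cH_0(u)$.
\end{Lemma}

\begin{proof}
If $\cL G=g$, then
\[
G=\ell^{-1/2}\Big(c(E)+\tfrac12\int_{x_0}^x g\,\ell^{-1/2}dx\Big),\qquad c(E)=\sqrt{E-u(x_0)}\,G(x_0,E).
\]
We may assume that $u$ avoids the poles of $G$. The residue of $G\,dE$ at a pole $z$ is then a combination of the functions $(u-z)^{-n-1/2}$. The coefficient of $E^{-1}$ at infinity is $\frac12\int g\,dx$ plus a polynomial in $u$. The residue theorem gives $\int g\,dx\in\cH(u)$.

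Conversely, $u^n\ell^{-1/2}du$ has a primitive of the required form, and so has $(u-z)^{-n-3/2}\ell^{-1/2}du$, as one sees by differentiating in $z$ the identity
\[
\frac{d}{du}\sqrt{\frac{E-u}{u-z}}=-\frac{E-z}{2\,(u-z)^{3/2}\sqrt{E-u}} .
\]
Finally, for $x\in\cH(u)$ the primitive $\int u\,dx$ lies in $\cH(u)$ exactly when no term $(u-z)^{1/2}$ appears in it, that is, when $x\in\cH_0(u)$.
\end{proof}

\begin{Lemma}\label{l:ode}
Let $\ell=E-u$ and $f=dx/du$. For polynomials $\gamma,\beta$, we have $\gamma(E)+\beta(E)u=\cL G$ with $G$ polynomial in $E$ if and only if, for some $n\ge\max(\deg\gamma,\deg\beta)$,
\begin{equation}\label{ode}
\sum_{j=0}^n4^{-j}\binom{2j}{j}\frac{d^{\,n-j}}{du^{n-j}}\Big[\big(\gamma^{(j)}(u)+u\beta^{(j)}(u)\big)f\Big]=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Expand $\gamma(E)+\beta(E)u$ in powers of $\ell$. Integration by parts replaces $g\,\ell^{j-1/2}du$ by $g_u\ell^{j+1/2}du/(j+\frac12)$. Repeating this reduces $(\gamma+\beta u)f\ell^{-1/2}du$ to a nonzero constant times $g_n\ell^{n-1/2}du$, where $g_n$ is the left side of \eqref{ode}. So $g_n=0$ is sufficient.

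If $G$ exists, take $n>\deg G$. Then $g_n\ell^{n-1/2}du$ has a primitive $\sum_{j<n}G_j(u)\ell^{j+1/2}$. The lowest power of $\ell$ in its derivative shows that all $G_j$ vanish, so $g_n=0$.
\end{proof}

For nondegenerate pencils we use homogeneous parameters $\xi=(E,k,w)$ and $\ell=E-ka-wV$. The next lemma is stated for any number of parameters.

\begin{Lemma}\label{l:inj}
Let $\ell=\sum\xi_iX_i(x)$ with linearly independent $X_i\in\cO$, and let $S=\C[\xi]$. Let $I\subset S$ be a homogeneous ideal whose associated primes all define projective varieties of positive dimension. If $G\in\cO\otimes S$ and $\cL G\in\cO\otimes I$, then $G\in\cO\otimes I$.
\end{Lemma}

\begin{proof}
We may take $G$ homogeneous. Suppose that its coefficients generate a nonzero submodule $M\subset S/I$. A minimal prime $\mathfrak p$ of $M$ is associated to $I$. A nonzero linear functional on $M_{\mathfrak p}/\mathfrak pM_{\mathfrak p}$ turns $G$ into a nonzero solution of $\cL G_0=0$, with coefficients rational on the variety of $\mathfrak p$.

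For $\xi$ in a dense Zariski open subset of this variety, $\ell G_0^2$ is a nonzero constant, so $\ell(\cdot,\xi)$ has no zero in the disc. Take a projective curve in the variety with only finitely many points outside that subset. It meets every hyperplane $\ell(x,\cdot)=0$. Each of the finitely many exceptional points lies on these hyperplanes for only a discrete set of $x$. This is a contradiction.
\end{proof}

The lemma applies to $I=0$ and to principal ideals, so denominators can be cancelled:
\begin{equation}\label{poly}
\parbox{0.85\textwidth}{if $N$ is exact and is a form of degree $d$ in $\xi$, then $N=\cL G$ with $G$ a form of degree $d-1$.}
\end{equation}
In particular, $1$ is not exact for a nondegenerate pencil. Its relation, if there is one, is therefore unique up to a factor. We write it with coprime forms $\gamma,\beta$ of a common degree $d\geq1$.

\begin{Proposition}\label{p:nondeg}
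A nondegenerate pencil, real or complex, has a relation if and only if in some coordinate $s$
\begin{equation}\label{param}
a=\frac{q_1}{q_0},\qquad V=\frac{q_2}{q_0},\qquad dx=r\sqrt{q_0}\,ds,
\end{equation}
where $q_0,q_1,q_2$ are linearly independent and one of the following holds.
\begin{description}\itemsep0pt
\item[\rm(R1)] $r=1$, and the derivatives of $q_0,q_1,q_2$ lie in $\spn(q_0,q_1)$.
\item[\rm(R2)] The $q_i$ are polynomials of degree at most two, and $rq_0$, $rq_1$ are polynomials.
\item[\rm(R3)] $r=\dfrac{1+s+s^2}{s(1+s)}$ and $q_i=c_{i1}+\dfrac{c_{i2}}{s^2}+\dfrac{c_{i3}}{(1+s)^2}$, with $\sum_jc_{0j}=\sum_jc_{1j}=0$.
\end{description}
If $d=1$ then {\rm(R1)} holds, and if $d\geq2$ then {\rm(R2)} or {\rm(R3)} holds.
\end{Proposition}

The proof is in Appendix~\ref{app}.

\subsection{Ladder functions}

Let $\K$ be the algebraic closure of $\C(k)$. A \emph{ladder function} of frequency $\omega\in\K\setminus\{0\}$ is a nonzero $F\in(\cO\otimes\K)[p]$ with $\{F,h\}=i\omega F$. We call $u(x)$ a \emph{ladder profile} of frequency $\omega\neq0$ if
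\begin{equation}\label{lad}
\omega x+\const=\sum_jm_j\sqrt{2(u-z_j)}
\end{equation}
for finitely many distinct $z_j\in\C$ and nonzero integers $m_j$. The square roots are linearly independent over $\C(u)$. Hence $\omega$ is unique up to a rational factor, and a ladder profile never satisfies $x\in\cH(u)$.

The factorization in the next proof is the classical counterpart of the dressing chain \cite{VS}. Ladder functions of low order were found in \cite{Mar}.

\begin{Lemma}\label{l:lad}
For a fixed value of $k$, a ladder function of frequency $\omega$ exists if and only if $U$ is a ladder profile of frequency $\omega$.
\end{Lemma}

\begin{proof}
If $U$ is constant, the lowest power of $p$ in $pF'=i\omega F$ gives $F=0$. Otherwise $F(x,p)F(x,-p)$ is conserved, so it is a polynomial in $h$. Therefore $F$ is a constant times a product of factors $p\pm if_j$, where $f_j=\sqrt{2(U-z_j)}$. Since
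\[
\{p\pm if_j,h\}=\pm if_j'\,(p\pm if_j),
\]
such a product is a ladder function exactly when $\sum\pm f_j'=\omega$. This is \eqref{lad}.
\end{proof}

\begin{Lemma}\label{l:ladpen}
A nondegenerate pencil has a ladder function if and only if $\spn(1,a,V)$ is $\spn(1,x,x^2)$ or $\spn\big(1,(x-x_0)^2,(x-x_0)^{-2}\big)$.
\end{Lemma}

\begin{proof}
In these two cases $U$ satisfies \eqref{lad} with one or two values $z_j$, which are algebraic in $k$.

Conversely, let $U$ satisfy \eqref{lad} for all but finitely many $k\in\C$. Two values of $k$ show that $a$ and $V$ are algebraic in $x$. So $(1:a:V)$ traces an algebraic plane curve of degree $m\geq2$. No change of signs of the square roots preserves the sum in \eqref{lad}, so each $U-z_j$ is a square in $\C(x,a,V)$. Thus, outside a finite set of points independent of $k$, the line $V+ka=z_j$ meets the curve only with even multiplicities.

Different values of $k$ give different lines, and a generic tangent has $m-2$ simple intersections with the curve. Hence $m=2$ and almost all these lines are tangent. Write $a=q_1/q_0$ and $V=q_2/q_0$ with polynomials $q_i(s)$ of degree at most two. After a M\"obius change of $s$, either $q_0=1$ or $q_0=s$.

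If $q_0=1$, each $\sqrt{U-z_j}$ is affine in $s$, and so is $x$. If $q_0=s$, then $U=\alpha_+s+\alpha_-/s+\const$, where $\alpha_+/\alpha_-$ is a nonconstant function of $k$. In this case
\[
\omega x+\const=n_+\sqrt{2\alpha_+s}+n_-\sqrt{2\alpha_-/s},\qquad n_\pm\in\Z .
\]
If $x$ involved both $s^{1/2}$ and $s^{-1/2}$, the ratio $\alpha_+/\alpha_-$ could take only countably many values. So $s$ is proportional to $(x-x_0)^{\pm2}$.
\end{proof}

\subsection{Four classes of pencils}\label{s:classes}

The results above give the following complete lists.
\begin{description}
\item[(T)] \emph{The function $1$ is exact.} These are the field-free pencils with $V$ constant or $x\in\cH(V)$, and the collinear pencils with $x\in\cH(a)$.
\item[(TT)] \emph{Both $1$ and $a$ are exact.} These are the field-free pencils in (T), and the collinear pencils with $x\in\cH_0(a)$.
\item[(R)] \emph{There is a relation.} These are all field-free pencils; the collinear pencils for which $f=dx/da$ solves \eqref{ode}, with $u=a$, for some polynomials $(\gamma,\beta)\neq0$; and the families (R1), (R2), (R3).
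\item[(L)] \emph{There is a ladder function.} These pencils are listed below with their frequency $\omega(k)$, which is unique up to a rational factor:
\begin{itemize}\itemsep0pt
\item field-free, with $V$ a ladder profile of frequency $\omega_0$; here $\omega=\omega_0$;
\item collinear, with $a$ a ladder profile of frequency $\omega_0$; here $\omega=\omega_0\sqrt{k+c}$;
\item those of Lemma~\ref{l:ladpen}; here $\omega^2/2$ is the coefficient of $x^2$ in $U$.
\end{itemize}
\end{description}
The classes (T) and (L) are disjoint.

\section{Integrals of arbitrary order}\label{s:red}

In Case~I let $\F=\C(h_1,h_2,k)$, with $h_j$ replaced by $p_j$ if $V_j$ and $a_j$ are both constant. Let $\sigma$ be the dimension over $\F$ of the space of triples $(\gamma_1,\gamma_2,\beta)\in\F^3$ such that
\begin{equation}\label{linI}
\gamma_1+\gamma_2=k\beta,\qquad \gamma_j+\beta a_j\ \text{ is exact for the $j$-th pencil},\quad j=1,2 .
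\end{equation}
The variables of the other pencil are treated as parameters here, so $(\gamma_j,\beta)$ must be an $\F$-linear combination of relations. Put $\epsilon=1$ if both pencils are in (L) and $\omega_1/\omega_2\in\Q$, and $\epsilon=0$ otherwise.

In Case~II define exactness in the same way, with $\ell=E-V-k_2a-k_3b$. Let $\sigma$ be the dimension of the space of pairs $(\alpha,\beta)\in\C(E,k_2,k_3)^2$ such that
\begin{equation}\label{linII}
\alpha(k_2+a)+\beta(k_3+b)\ \text{ is exact},
\end{equation}
and put $\epsilon=0$.

\begin{Proposition}\label{p:count}
In both cases the number of functionally independent integrals is $3+\sigma+\epsilon$.
\end{Proposition}

\begin{proof}
Consider Case~I, and let $\cA$ be the algebra of integrals. The commuting derivations $D_j=\{\cdot,h_j\}$ and $\partial=\partial/\partial x_3$ act on $\cA$ and satisfy $D_1+D_2+k\partial=0$ there. Their common kernel has fraction field $\F$. The leading part of an integral is a Killing tensor, hence polynomial in $\vec x$. So a power of $\partial$ lowers the order, and every integral is polynomial in $x_3$.

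\emph{Finiteness.} Let $\cA^N$ consist of the integrals of degree at most $N$ in each of $p_1,p_2,x_3$. The derivation $D_1$ does not raise the degree in $p_2$ or $x_3$. As $D_1=-D_2-k\partial$, it does not raise the degree in $p_1$ either. Thus $D_1$ preserves $\cA^N$.

For a fixed value of $k$, the top coefficient in $x_3$ of an element of $\cA^N$ is an integral of order at most $2N$ of a natural system in the plane. The dimension of the space of such integrals is bounded in terms of $N$ alone, again because their leading parts are Killing tensors. Hence $\cA^N$ has finite rank over $\C[k]$. It follows that $\cA\otimes_{\C[k]}\K$ is the direct sum of the generalized eigenspaces of $D_1$.

\emph{The eigenvalue zero.} Let $\cA_0\subset\cA$ be the subalgebra on which $D_1$ is locally nilpotent, with the nonzero elements of the common kernel inverted. Call $X\in\cA_0$ linear if $D_1X$ and $\partial X$ lie in $\F$. Then $X=\beta x_3-Y$ with $\partial Y=0$. Put $\gamma_j=-D_jX$ and freeze the variables of one pencil; this gives \eqref{linI}. Conversely, a solution of \eqref{linI} with $\gamma_j+\beta a_j=\cL G_j$ gives the linear integral
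\begin{equation}\label{X}
X=\beta x_3-p_1G_1-p_2G_2 .
\end{equation}
So there are exactly $\sigma$ linear elements $Z_i$ independent modulo $\F$.

Choose $\F$-linear combinations $\delta_i$ of $D_1,\partial$ with $\delta_iZ_j=\delta_{ij}$. By Taylor's formula, $\cA_0$ is a polynomial ring in the $Z_i$ over the common kernel of the $\delta_i$. If this kernel were larger than $\F$, repeated application of $D_1$ and $\partial$ would produce in it a linear element outside $\F$, independent of the $Z_i$. Hence $\cA_0=\F[Z_1,\dots,Z_\sigma]$, which contributes $3+\sigma$ independent integrals.

\emph{Nonzero eigenvalues.} If $\lambda\neq0$ is an eigenvalue, there is $F\neq0$ with $\partial F=0$ and $D_1F=-D_2F=\lambda F$. Freezing the variables of either pencil gives a ladder function of the other, so $\epsilon=1$. Conversely, if $\epsilon=1$, a product of powers of two ladder functions is such an $F$.

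Changing the signs of $p_1,p_2$ in $F$ gives an eigenvector with eigenvalue $-\lambda$. Multiplication by it maps the generalized eigenspace of $\lambda$ into that of $0$. Thus all integrals are functions of $\cA_0$ and of integrals independent of $x_3$. The latter add at most one independent function to $h_1,h_2,k$, so the total is at most $4+\sigma$. Since (T) and (L) are disjoint, every nonzero solution of \eqref{linI} has $\beta\neq0$. So $\sigma\leq1$, and $F$ is independent of $\cA_0$. The total is $4+\sigma$.

In Case~II the derivations $\partial/\partial x_2$ and $\partial/\partial x_3$ are locally nilpotent on the integrals, with common kernel $\C[h,k_2,k_3]$. The argument for the eigenvalue zero applies. The linear integrals are $\alpha x_2+\beta x_3-p_1G$, where $\cL G$ is the function in \eqref{linII}.
\end{proof}

\section{Superintegrability in Case I}\label{s:I}

We identify systems that differ by a translation, an exchange of $x_1$ and $x_2$, additive constants in the $V_j$, or the transfer of a constant between $a_1$ and $a_2$.

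\begin{Theorem}\label{t:I}
A system of Case~I is superintegrable if and only if one of the following holds, with the classes as listed in Section~\ref{s:classes}.
\begin{description}\itemsep1pt
\item[\rm(a)] Both pencils are in {\rm(L)}, and $\omega_1(k)/\omega_2(k)$ is a rational constant.
\item[\rm(b)] Both pencils are in {\rm(T)}.
\item[\rm(c)] One pencil is in {\rm(TT)} and the other is in {\rm(R)}.
\item[\rm(d)] $a_1=b_1x_1$ and $V_1=\frac12\omega_1^2x_1^2$ with $b_1\omega_1\neq0$, and one of the following holds:
\begin{description}\itemsep0pt
\item[\rm(d1)] $a_2=b_2x_2$ and $V_2=\frac12\omega_2^2x_2^2$ with $b_2\omega_2\neq0$ and $b_1^2/\omega_1^2+b_2^2/\omega_2^2=1$;
\item[\rm(d2)] $\omega_1^2=b_1^2$, $a_2=0$, and $V_2$ is arbitrary;
\item[\rm(d3)] $\omega_1^2=b_1^2$, $a_2$ is not constant, $V_2=ca_2$, and $\int a_2\,dx_2\in\cH(a_2)$.
\end{description}
\end{description}
It is maximally superintegrable if and only if both pencils are in {\rm(TT)}, or {\rm(d1)} holds with $\omega_1/\omega_2\in\Q$, or {\rm(d2)} holds with $V_2$ a ladder profile whose frequency is a rational multiple of $b_1$.
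\end{Theorem}

We first find the pencils for which $a$ differs from a function of $k$ by an exact function.

\begin{Lemma}\label{l:drift}
Suppose that $1$ is not exact. Then $a-\bar a$ is exact for some $\bar a\in\C(k)$ precisely in the following cases, up to a translation and a constant in $V$.
\begin{enumerate}\itemsep0pt
\item $a=0$ and $\bar a=0$.
\item The pencil is collinear, $\bar a$ is constant, and $\int(a-\bar a)\,dx\in\cH(a)$.
\item $a=bx+b_0$ and $V=\frac12\omega^2x^2$ with $b\omega\neq0$. Here $\bar a=b_0-b^2k/\omega^2$.
\item $a=be^{\nu x}+b_0$ and $V=vx+ca$ with $b\nu v\neq0$. Here $\bar a=b_0-v/(\nu(k+c))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The field-free case is clear. For a collinear pencil the unique relation is defined over the field generated by the rescaled energy. So $\bar a$ is constant, and Lemma~\ref{l:heis} applies.

For a nondegenerate pencil, $\gamma$ and $\beta$ are coprime forms in $k,w$ only. If $d=1$, the coefficient of $E$ in $\cL G=\gamma+\beta a$ gives $G'=0$. Then $a',V'\in\spn(1,a)$, which gives cases 3 and 4. The values of $\bar a$ follow from the exactness of $U'=-\cL1$.

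Let $d\geq2$; we use the notation of Appendix~\ref{app}. In (R3) the relation \eqref{deltoid} vanishes at a point with $w\neq0$, which coprime forms in $k,w$ cannot do. So (R2) holds. The first integrals of $P$ are the functions of $E-\int\bar a\,dk$, and the dual conic is a level curve. Two branches $E(k)$ of an irreducible conic cannot differ by a constant, so its equation is linear in $E$. This means that $q_0$ is a square.

Choose $s$ with $q_0=1$. Then $U=\alpha_2s^2+\alpha_1s+\alpha_0$ and $dx=r\,ds$ with $r$ rational. The critical point $s_c=-\alpha_1/(2\alpha_2)$ is a nonconstant function of $k$. By \eqref{van}, the derivative $\partial_EJ_v$ on the dual conic is a constant multiple of $r(s_c)/\sqrt{\alpha_2}$, and it must be constant. Thus $\alpha_2$, which is affine in $k$, is a square in $\C(k)$. So $\alpha_2$ and $r$ are constant, and we are in case 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:I}]
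We apply Proposition~\ref{p:count}. Condition (a) says that $\epsilon=1$. A nonzero solution of \eqref{linI} with $\beta=0$ exists exactly in case (b).

Suppose there is a solution with $\beta\neq0$. Then both pencils are in (R). If one of them is in (TT), we have (c). Conversely, in case (c) any relation of the pencil in (R) extends to a solution of \eqref{linI}.

If neither pencil is in (TT), each has a unique relation, which says that $a_j-\bar a_j$ is exact for some $\bar a_j\in\C(h_j,k)$. Then \eqref{linI} reads
\[
\bar a_1+\bar a_2+k=0,
\]
so both $\bar a_j$ depend on $k$ only. By Lemma~\ref{l:drift}, growth at $k=\infty$ forces one pencil to be in case~3. The other is not in case~4, because the pole could not cancel. The remaining three possibilities give (d1), (d2) and (d3), and each of these does solve \eqref{linI}.

The system is maximally superintegrable if and only if $\sigma=2$ or $\sigma=\epsilon=1$. The first condition holds exactly when both pencils are in (TT). Under the second, neither pencil is in (T), so (a) and (d) both hold. This is impossible in (d3), where $\omega_1$ is constant and $\omega_2$ would be proportional to $\sqrt{k+c}$. Cases (d1) and (d2) give the stated conditions.
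\end{proof}

\subsection{Example: a maximally superintegrable system with nonconstant field}

Take $a_1=u=\sqrt{x_1}$ and $a_2=V_1=V_2=0$, so that
\[
\vec B=\Big(0,-\frac1{2\sqrt{x_1}},0\Big),\qquad W=-\frac{x_1}2 .
\]
Both pencils are in (TT). Besides $H,p_2,p_3$ there are the integrals
\begin{align*}
X_4&=p_3^2x_2+2p_2Y,\qquad\text{where } Y=\tfrac13p_1^3+up_1p_3,\\
X_5&=p_3^3x_3+2p_3^2Y+\tfrac4{15}p_1^5+\tfrac43up_1^3p_3+2u^2p_1p_3^2 .
\end{align*}
They are easily checked using $\dot u=p_1/(2u)$, $\dot p_1=-p_3/(2u)$ and $\dot x_3=p_3+u$. This system belongs to the family II(b) of \cite{MS20}, where only four independent integrals are found for it.

\section{Superintegrability in Case II}\label{s:II}

\begin{Theorem}\label{t:II}
A system of Case~II is never maximally superintegrable. It is minimally superintegrable if and only if, after adding a constant vector to $\vec A$, the function $V$ is constant and one of the following holds.
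\begin{description}\itemsep0pt
\item[\rm(a)] $a+ib=\rho e^{i\nu x_1}$ with constants $\rho\in\C$ and $\nu\in\mathbb R$.
\item[\rm(b)] $a=q_1/q_0$, $b=q_2/q_0$ and $dx_1=r\sqrt{q_0}\,ds$, where $q_0,q_1,q_2$ are linearly independent polynomials in $s$ of degree at most two, and $r$ is a nonzero polynomial.
\end{description}
\end{Theorem}

\begin{proof}
Write $x=x_1$.

\emph{Step 1: if $1,a,b,V$ are independent, then $\sigma=0$.} Put $\ell=E-k_2a-k_3b-wV$. By \eqref{poly}, a nonzero solution of \eqref{linII} gives
\[
\alpha(k_2+wa)+\beta(k_3+wb)=\cL G,
\]
where $\alpha,\beta,G$ are forms of the same degree $d$ and $\alpha,\beta$ are coprime. If $d=0$, the coefficients of $E,k_2,k_3$ show that $G$, $a'$, $b'$ are constant, which is excluded.

Let $d\geq1$. The ideal $(\alpha,\beta)$ is a complete intersection, hence unmixed, and defines a curve in $\mathbb P^3$. By Lemma~\ref{l:inj}, $G=\alpha g_1+\beta g_2$ with $g_i\in\cO$. Use column vectors $\mathbf k=(k_2,k_3)$, $\mathbf a=(a,b)$ and $\mathbf g=(g_1,g_2)$. Coprimality gives
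\[
\mathbf k+w\mathbf a-\cL\mathbf g=\varphi(x)\,(E\,\mathbf m+M\mathbf k+w\,\mathbf n).
\]
Here the last bracket is $(\beta,-\alpha)$ if $d=1$, and $\varphi=0$ if $d\geq2$. Comparing coefficients, we get
\begin{equation}\label{three}
2\mathbf g'=-\varphi\,\mathbf m,\qquad
I+2\mathbf g'\mathbf a^T+\mathbf g\,\mathbf a'^T=\varphi M,\qquad
\mathbf a+2V\mathbf g'+V'\mathbf g=\varphi\,\mathbf n .
\end{equation}
Suppose that $\mathbf e\cdot\mathbf g\equiv0$ for a constant $\mathbf e\neq0$. Then the second equation makes $\varphi$ constant, and the third makes $\mathbf e\cdot\mathbf a$ constant. This is excluded. In particular $\mathbf g$ is not constant, so $\mathbf m\neq0$.

Choose $\mathbf e\neq0$ and $\mathbf f$ with $\mathbf e\cdot\mathbf m=0$ and $\mathbf f\cdot\mathbf m=1$. Then $\mathbf e\cdot\mathbf g$ is a nonzero constant, and $\varphi=-2g'$ for $g=\mathbf f\cdot\mathbf g$. Multiplying the second equation of \eqref{three} by $\mathbf e^T$ gives $a',b'\in\spn(1,g')$. Hence $\spn(1,a,b)=\spn(1,x,g)$. Multiplying it by $\mathbf f^T$ gives $2g'y+gy'\in\spn(1,g')$ for every $y$ in this space.

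The choice $y=x$ gives $g=c_1+c_2(x-x_0)^{-1/2}$. The choice $y=g$ says that $(g-c_3)g'$ is constant for some $c_3$. So $c_2=0$, contradicting the independence of $1,x,g$.

\emph{Step 2: the case $V\in\spn(1,a,b)$.} Adding a constant vector to $\vec A$ makes $V$ constant, and we take $V=0$. Then $\ell=E-k_2a-k_3b$ is homogeneous in $\xi=(E,k_2,k_3)$. Let $\cR$ be the space of $(P_0,P_1,P_2)\in\C(\xi)^3$ such that $P_0+P_1a+P_2b$ is exact. It contains the homogeneous components of its polynomial elements. By \eqref{poly} it does not contain $(1,0,0)$.

The number $\sigma$ is the dimension of the intersection of $\cR$ with the plane $P_0=k_2P_1+k_3P_2$. If $\sigma=2$, then $(k_2,1,0)\in\cR$, hence $(k_2,0,0)\in\cR$, which is false. So $\sigma\leq1$.

Let $\dim\cR=\sigma=1$. A homogeneous generator satisfies $P_0=k_2P_1+k_3P_2$, and both sides vanish because their degrees differ. So $k_3a-k_2b=\cL g$ with $g\in\cO$. This means $g'=0$, $ga'=b$ and $gb'=-a$, which is (a). Conversely, (a) gives this solution of \eqref{linII}.

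Let $\dim\cR=2$, so that $\sigma=1$. Every plane $\cV_0$ in $\cV=\spn(1,a,b)\,dx^2$ then carries a relation, and Proposition~\ref{p:nondeg} applies to the pair $(\cV,\cV_0)$; see the invariant formulation in Appendix~\ref{app}. Family (R3) can occur for only one plane.

In (R1), $\cV_0$ is the image of $\cV$ under a vector field preserving $\cV$. Such vector fields form a space of dimension at most two. Otherwise one of them would vanish to order at least two at a generic point. It would map the element of $\cV$ with a double zero there to a nonzero element with a zero of order at least three, and no such element exists. So (R1) occurs for at most a one-parameter family of planes.

A generic plane is therefore of type (R2), with $q_0,q_1$ having no common zero. Then $r$ is a polynomial, which is (b). Conversely, in case (b) the forms $dx/\sqrt\ell$, $a\,dx/\sqrt\ell$ and $b\,dx/\sqrt\ell$ are polynomial multiples of $ds/\sqrt{q}$ with $q=Eq_0-k_2q_1-k_3q_2$. Such forms span a one-dimensional space modulo exact ones, so $\dim\cR=2$.
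\end{proof}

\section{Conclusions}\label{s:concl}

Theorems~\ref{t:I} and~\ref{t:II} determine all superintegrable systems with a magnetic field that separate in Cartesian coordinates, whatever the order of the integrals.

\subsection{Maximally superintegrable systems}

There are exactly three families.
\begin{description}
\item[(a)] $\vec B=(a_2',-a_1',0)\neq0$ and $W=V_1+V_2-\frac12(a_1+a_2)^2$. For each $j$, either $x_j\in\cH_0(a_j)$ and $V_j=c_ja_j$; or $a_j=0$ and $x_j\in\cH(V_j)$; or $a_j=0$ and $V_j$ is constant.
\item[(b)] $\vec B=(b_2,-b_1,0)$ and $W=\frac12\big(\omega_1^2x_1^2+\omega_2^2x_2^2-(b_1x_1+b_2x_2)^2\big)$, where $b_1b_2\neq0$, $b_1^2/\omega_1^2+b_2^2/\omega_2^2=1$ and $\omega_1/\omega_2\in\Q$.
\item[(c)] $\vec B=(0,-b,0)$ and $W=V(x_2)$, where
\[
qb\,x_2+\const=\sum_jm_j\sqrt{2(V-z_j)},\qquad q\in\Q\setminus\{0\},\quad m_j\in\Z .
\]
\end{description}
Family (b) is the one found in \cite{MS18}. Family (c) contains the caged oscillators of \cite{MS20}, and it solves the planar problem to which Proposition~3.1 of that paper reduces maximal superintegrability. Family (a) contains the system with constant field and linear $V_2$ found in \cite{MS20}. Its members with nonconstant field appear to be new as maximally superintegrable systems.

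The potential $W$ is nonconstant in all three families. Problem~48 of \cite{BKM} asks for a three-dimensional magnetic geodesic flow, without scalar potential, that is maximally superintegrable with polynomial integrals. Hence no such example separates in Cartesian coordinates in Euclidean space.

\subsection{Minimally superintegrable systems}

These are the remaining systems of Theorem~\ref{t:I} and the two families of Theorem~\ref{t:II}. The quadratic systems listed in \cite[Section~9.1]{MS20} fit in as follows. System I(a) belongs to case (d3) of Theorem~\ref{t:I}, systems I(b)--(d) to case (a) or (b), and systems II(a)--(d) to case (c). Theorem~\ref{t:II}(a) is the helical undulator of \cite{MSW}. We have not found the general families \eqref{ode}, (R2), (R3) or Theorem~\ref{t:II}(b) in the literature.

The classification is local and classical. It does not give the lowest possible order of the additional integrals of each system, and the collinear pencils in (R) are described by the linear equation \eqref{ode} rather than in closed form. Quantum analogues are not considered here.

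\appendix
\section{Solution of the determining equation for nondegenerate pencils}\label{app}

We prove Proposition~\ref{p:nondeg}. A point $\xi=(E,k,w)$ represents both a line in the plane of the curve $\Gamma\colon x\mapsto(1:a:V)$ and a quadratic differential $Q_\xi=\ell\,dx^2$. Let $\cV$ be the space of all $Q_\xi$, and let $\cV_0$ be the plane $w=0$. The lines in $\cV_0$ are those through the point $O=(0:0:1)$. They form a line $L_\infty$ in the dual plane.

For a relation $\cL G=\gamma+\beta a$ put $P=\gamma\partial_E-\beta\partial_k$ and $\bG=G\partial_x$. The relation can be written in either of the forms
\begin{equation}\label{lie}
\operatorname{Lie}_{\bG}Q_\xi=Q_{P(\xi)}\in\cV_0,\qquad P\big(\sqrt{Q_\xi}\big)=d\big(\sqrt\ell\,G\big).
\end{equation}
The problem thus depends only on the pair $(\cV,\cV_0)$. In \eqref{param}, $\cV$ has the basis $q_ir^2ds^2$, and the first two elements span $\cV_0$.

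By \eqref{lie}, each period $J_\delta=w^{-1/2}\oint_\delta\sqrt{Q_\xi}$ is a first integral of $P$. We regard $P$ as a vector field on the affine plane $w=1$, where it has only isolated zeros.

Near a point where $\Gamma$ has simple contact with its tangent, write $Q_\xi=\tilde\ell\,(r\,ds)^2$, where $\tilde\ell$ is the equation of the line $\xi$. Suppose that $r$ is holomorphic. For $\xi$ near the tangent, a circle around the two nearby zeros of $\tilde\ell$ lifts to a vanishing cycle $v$. Let $\Delta=0$ be a local equation of the corresponding branch of the dual curve $\Gamma^*$, with $\Delta$ the critical value of $\tilde\ell$. The Morse lemma gives
\begin{equation}\label{van}
J_v=w^{-1/2}\Delta\,c,\qquad c\ \text{holomorphic},\qquad c\big|_{\Delta=0}=\const\cdot r\big/\sqrt{\tilde\ell_{ss}},
\end{equation}
where the last expression is evaluated at the point of tangency. Hence $\Gamma^*$ is invariant under $P$, and holomorphic first integrals are constant along it.

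\subsection{Sufficiency, and the case $d=1$}

If $d=1$, then $\bG$ does not depend on $\xi$. Choose $s$ with $\bG=\partial_s$. Then \eqref{lie} is exactly (R1), and the converse is immediate.

In (R2), the forms $dx/\sqrt\ell$ and $a\,dx/\sqrt\ell$ are polynomial multiples of $ds/\sqrt{q}$, where $q=Eq_0-kq_1-wq_2$ is quadratic. Modulo differentials of polynomial multiples of $\sqrt q$, such forms span a one-dimensional space. So there is a relation.

In (R3), put $(t_1,t_2,t_3)=(1,s,-1-s)$ and $q=\sum\xi_jt_j^{-2}$, so that $\cV_0$ is given by $\sum\xi_j=0$. Direct differentiation, with indices modulo $3$, gives
\begin{equation}\label{deltoid}
\frac d{ds}\Big(\sqrt q\,\sum_j\xi_jt_j\Big)=\frac r{\sqrt q}\sum_j\xi_j(\xi_{j+1}-\xi_{j-1})\,t_j^{-2}.
\end{equation}
The coefficients on the right sum to zero, so this is a relation. It has degree two and vanishes at $\xi=(1,1,1)$.

From now on let $d\geq2$.

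\subsection{The data are algebraic}

\begin{Lemma}
The curve $\Gamma$ is algebraic. The differentials $Q_\xi$ and the vector field $\bG$ are meromorphic on its normalization $C$.
\end{Lemma}

\begin{proof}
The argument is of Cayley--Bacharach type. Let $Z$ be the finite scheme $\gamma=\beta=0$ in $\mathbb P^2$. Choose $x_0$ such that $\ell(x_0,\cdot)$ does not vanish on $Z$. Let $R$ be the coordinate ring of $Z$ in the chart $\ell(x_0,\cdot)=1$. The ideal $(\gamma,\beta)$ is saturated, so the space $S_{d-1}$ of forms of degree $d-1$ embeds in $R$. In $\cO\otimes R$ we have $\cL G=0$. Therefore
\begin{equation}\label{GZ}
G=c_0\,\ell^{-1/2},\qquad 0\neq c_0\in R .
\end{equation}

Suppose that $c_0(E-ka-wV)^{-1/2}\in S_{d-1}$ for all $(a,V)$ near $(a(x_0),V(x_0))$. Differentiating in $a$ and $V$ shows that $S_{d-1}$ contains the ideal $c_0R$, since $k$ and $w$ generate $R$. So $S_{d-1}$ contains a nonzero element $\psi$ annihilated by the maximal ideal of a point of $Z$. Let $l_1,l_2$ be independent linear forms vanishing at this point. Then $l_1\psi$ and $l_2\psi$ lie in $\spn(\gamma,\beta)$, and hence span it. So $\psi$ divides $\gamma$ and $\beta$, which is impossible for $d\geq2$.

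The condition $G\in S_{d-1}$ in \eqref{GZ} is therefore a nontrivial algebraic equation between $a$ and $V$. So $\Gamma$ is algebraic. Let $K=\C(a,V)$. By \eqref{GZ}, the coefficients of $G$ lie in an extension $K'$ of $K$ generated by square roots. With $f=dx/da$ the relation reads
\[
2\ell\,G_a+\ell_aG=(\gamma+\beta a)f,
\]
so $f\in K'$ as well.

A Galois conjugate $(\tilde G,\tilde f)$ solves the same equation. The ratio of the periods $J_v$ formed with $\tilde f$ and with $f$ is a first integral. By \eqref{van} it is holomorphic near a generic point of $\Gamma^*$ and equals $\tilde f/f$ on $\Gamma^*$. So $\tilde f/f$ is constant, and $\tilde f=\pm f$ because the automorphism has order at most two. Since $\cL$ is injective, $\tilde G=\pm G$ with the same sign. Thus $Q_\xi=\ell f^2da^2$ and $\bG=(G/f)\partial_a$ are defined over $K$.
\end{proof}

\subsection{Local analysis}

Let $m\geq2$ be the degree of $\Gamma$ and $\mathsf g$ the genus of $C$. We call the points of $C$ \emph{places}. At a place with local coordinate $s$, the nonzero elements of $\cV$ have three orders $e_0<e_1<e_2$ with respect to $(ds/s)^2$. Two of these occur in $\cV_0$, and we denote the remaining one by $e_*$.

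Choose a basis $s^{e_i}(1+O(s))(ds/s)^2$ of $\cV$ with two elements in $\cV_0$, and let $\xi_0,\xi_1,\xi_2$ be the corresponding coordinates. Then $w$ is a multiple of the coordinate belonging to $e_*$. We have $e_*=e_0$ if and only if the place lies over $O$. If $e_*=e_1$, its tangent passes through $O$. The lines through the place form the line $L_s=\{\xi_0=0\}$ of the dual plane.

The \emph{type} of the place is $(\mu,\nu)=(e_1-e_0,\,e_2-e_0)$, and the place is \emph{ordinary} if its type is $(1,2)$. We use the degree of $Q_\xi$ and the Pl\"ucker formula \cite[Chapter~2]{GH}, both summed over all places:
\begin{equation}\label{pl}
\sum(e_0-2)=4\mathsf g-4-m,\qquad \sum(\mu+\nu-3)=3(m+2\mathsf g-2).
\end{equation}

If $e_0=-2n\leq0$, then $\sqrt{Q_\xi}$ has a residue $\rho_s=\xi_0^{1/2-n}\pi_s(\xi)$ with $\pi_s$ a form of degree $n$. If moreover $\mu$ divides $n$, then $\rho_s\neq0$, because the monomial $\xi_0^{1/2-n/\mu}\xi_1^{n/\mu}$ occurs in it with nonzero coefficient. At all other places we set $\rho_s=0$.

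\begin{Lemma}\label{l:loc}
At every place the following hold.
\begin{description}\itemsep0pt
\item[\rm(i)] $\bG$ vanishes unless $e_0\in\{2,4,6,\dots\}$, and it can have a pole only if $e_0\in\{4,6,\dots\}$.
\item[\rm(ii)] If $e_*\neq0$, then $\nu=2\mu$ and $e_0\in2\mu\Z$.
\item[\rm(iii)] If $\nu=2\mu$ and $e_*\geq0$, then $\mu=1$.
\end{description}
In particular, a place with $e_0>0$ is ordinary.
\end{Lemma}

\begin{proof}
(i) Write $\bG=g\theta$ with $\theta=s\partial_s$ and $g=g_n(\xi)s^n+\cdots$. The left side of the first equation in \eqref{lie} begins with $(2n+e_0)\xi_0g_ns^{n+e_0}$. The right side is $O(s^{e_0})$. So $n\geq0$ or $e_0=-2n$.

(ii) Give $s$ weight $1$ and $\xi_i$ weight $-e_i$. Let $g^\circ$ be the part of $g$ of lowest weight; it is a Laurent polynomial in $s$. With $\ell^\circ=\sum\xi_is^{e_i}$, the part of \eqref{lie} of lowest weight is
\begin{equation}\label{model}
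2\ell^\circ\theta g^\circ+(\theta\ell^\circ)g^\circ=\sum_iP_i^\circ(\xi)s^{e_i},
\end{equation}
where the coefficient of $s^{e_*}$ vanishes. If $g^\circ$ does not depend on $s$, then $P_i^\circ=e_i\xi_ig^\circ$, and so $e_*=0$.

Otherwise, replacing $s$ by $1/s$ in \eqref{model} if necessary, we may assume that the lowest power in $g^\circ$ is $s^{-M}$ with $M>0$. This replacement does not affect the conclusion. The lowest term of \eqref{model} gives $e_0=2M$. A positive power in $g^\circ$ would similarly give $e_2<0$, so there is none.

Drop the constant term of $g^\circ$ and write the rest as $s^{-M}T$ with $\deg T<M$. With $\lambda=\xi_0+\xi_1s^\mu+\xi_2s^\nu$ we get
\[
\Theta:=2\lambda\,\theta T+(\theta\lambda)T\in\spn\big(s^M,s^{M+\mu},s^{M+\nu}\big).
\]
As $\Theta=O(s^M)$, the polynomial $T$ is, up to a factor independent of $s$, the truncation of $\lambda^{-1/2}=\sum\eta_js^j$. Here $\eta_j\neq0$ exactly when $j$ lies in the semigroup $\Lambda$ generated by $0$, $\mu$ and $\nu$.

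For $M\leq j<M+\mu$, the coefficient of $s^j$ in $\Theta$ is $-2j\xi_0\eta_j$. So $\Lambda$ contains no element of $(M,M+\mu)$, and therefore $\mu$ divides $M$. Let $j$ be the largest element of $\Lambda$ below $M$, so that $j\geq M-\mu$. Then $\Theta$ has degree $j+\nu$, which lies strictly between $M$ and $M+\nu$. Hence $j+\nu=M+\mu$, and so $\nu\leq2\mu$. Now $M-\mu+\nu$ is an element of $\Lambda$ in $(M,M+\mu]$, which forces $\nu=2\mu$.

(iii) Suppose $\mu\geq2$. Choose $s$ so that $\Gamma$ is $(1:t:\phi)$ with $t=s^\mu$ and $\phi=t^2+\cdots$. Since $C\to\Gamma$ is birational, two Puiseux branches of $\phi(t)$ differ by $\phi_0t^\vartheta+\cdots$ with $\phi_0\neq0$ and $\vartheta>2$.

The tangent to the first branch at a small $t_1$ is $\xi\approx(t_1^2,-2t_1,1)$. On the second branch its equation has a nondegenerate critical point near $t_1$, with critical value $\phi_0t_1^\vartheta(1+o(1))$. The period around the two nearby zeros is therefore asymptotic to a nonzero multiple of $t_1^{\vartheta+e_0/(2\mu)-1}w^{-1/2}$. Since $w$ has order $t_1^{2-(e_*-e_0)/\mu}$, the period has exact order
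\[
t_1^{\,\vartheta-2+e_*/(2\mu)} .
\]
So it is nonzero and tends to zero. But it is constant along $\Gamma^*$, a contradiction.
\end{proof}

\subsection{Monodromy}

Let $Y_\xi\to C$ be the double cover on which $\sqrt{Q_\xi}$ is defined. For generic $\xi$ it is branched at the $m$ intersections of the line $\xi$ with $\Gamma$, and at the $m'$ places with $e_0$ odd. The number $m+m'$ is even. Branch points collide only when $\xi$ lies on $\Gamma^*$ or on finitely many lines $L_s$. We use rational cycles that avoid the poles of $\sqrt{Q_\xi}$, and we consider only their anti-invariant parts under the deck transformation.

\begin{Lemma}\label{l:sep}
If $J_\delta$ vanishes identically, then $\delta=0$ in $H_1(Y_\xi;\Q)$.
\end{Lemma}

\begin{proof}
Differentiating in $\xi$ shows that $\oint_\delta\psi\sqrt{Q_\xi}=0$ for every $\psi$ in the coordinate ring of the affine curve $\Gamma\setminus\{\ell=0\}$. This ring contains every regular function on $C\setminus\{\ell=0\}$ that vanishes to high enough order at a certain finite set of places.

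An anti-invariant cohomology class of $Y_\xi$ is represented by a regular anti-invariant form on $Y_\xi\setminus\{\ell=0\}$. By adding an exact form we can make it vanish to any prescribed order over any finite set. It then equals $\psi\sqrt{Q_\xi}$ with $\psi$ as above.
\end{proof}

\begin{Lemma}\label{l:mon}
Either $(m,m')=(2,0)$, or all of the following hold: $(m,m')$ is $(4,0)$ or $(3,1)$; some place has $e_0\geq4$; and a place with $\rho_s\neq0$ is never the only place over its point of $\Gamma$.
\end{Lemma}

\begin{proof}
Suppose first that $\bG$ has no poles. Its coefficients span a space of dimension at least two, for otherwise $\gamma$ and $\beta$ would have a common factor of degree $d-1$. So $C=\mathbb P^1$, and $\bG$ vanishes at no more than one place. By Lemma~\ref{l:loc}, all other places are ordinary and have $e_0$ even. Then \eqref{pl} gives $3(m-2)\leq2m-4$. So $m=2$, and $m'=0$ by parity.

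Now let $\bG$ have a pole at a place $s_1$, and let $m+m'\geq4$. By Lemma~\ref{l:loc}, $s_1$ is ordinary with even $e_0\geq4$. Let $\xi_*$ be its tangent, $D_0$ a small disc around $s_1$, and $v$ a lift of $\partial D_0$. Formula \eqref{van} applies near $\xi_*$, and $c(\xi_*)=0$ because $r(s_1)=0$.

\emph{Step 1: continuation of the periods.} By the Picard--Lefschetz formula \cite{AGV}, near a generic point of $\Delta=0$ the function $J_\delta-\langle\delta,v\rangle J_v\log J_v/(2\pi i)$ is single-valued. It is bounded, hence holomorphic, and it is a first integral. As $dJ_v\neq0$ there, we obtain
\begin{equation}\label{PL}
J_\delta=\frac{\langle\delta,v\rangle}{2\pi i}J_v\log J_v+\Phi_\delta(J_v)
\end{equation}
with $\Phi_\delta$ holomorphic at $0$. The $\Phi_\delta$ depend linearly on $\delta$ and are unchanged by continuation along $\Delta=0$. So they converge in a common disc of radius $\varrho$, and \eqref{PL} persists under continuation within the region $|J_v|<\varrho$.

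We claim that in this region one can pass from $\Delta=0$ to a small loop around a generic point of some branch $\gB$ of $c=0$. If $w(\xi_*)\neq0$, then $J_v\to0$ at $\xi_*$, and we take any branch. The same limit holds if $w(\xi_*)=0$ and $w$ divides $c$; then we take $\gB=L_\infty$. In the remaining case use local coordinates $(w,t)$ at $\xi_*$. Up to a unit, $\Delta c=t^N+O(w)$. For small fixed $w$ all its zeros lie in a disc $|t|\leq\const\cdot|w|^{1/N}$, on which $J_v=O(|w|^{1/2})$. Again we take any branch.

The branch $\gB$ differs from $\Delta=0$, since $r\not\equiv0$. Let $\tau$ be the monodromy along the loop. By \eqref{PL},
\begin{equation}\label{tau}
J_{\tau^2\delta}-J_\delta=n\langle\delta,v\rangle J_v,
\end{equation}
where $n>0$ is the winding number of $J_v$ along the doubled loop. It is odd if $\gB=L_\infty$ and even otherwise. By Lemma~\ref{l:sep}, $(\tau^2-1)\delta=n\langle\delta,v\rangle v$ in $H_1(Y_\xi;\Q)$.

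\emph{Step 2: the branch points.} The action of $\tau$ on $H_1(Y_\xi;\Q)$ is supported over small disjoint discs around the places where branch points collide on $\gB$. These discs are disjoint from $D_0$. For a branch point $z\notin D_0$, join $z$ to a branch point in $D_0$ by an arc that avoids the discs not containing $z$. Its closed lift $\delta_z$ has $\langle\delta_z,v\rangle=\pm1$.

So $\tau^2\delta_z\neq\delta_z$. Hence $z$ lies in one of the discs, and $v$ is homologous to a cycle over that disc. If another branch point $z'$ lay in a second disc, $\delta_{z'}$ would avoid this cycle but intersect $v$. Thus a single disc $D_1$ contains all branch points outside $D_0$.

If $\gB\subset\Gamma^*$, then $D_1$ contains two branch points, both zeros of $\ell$. Otherwise $\gB\subset L_s$, and the cover over $D_1$ is modelled on
\[
y^2=s^\varepsilon(s^\mu-t),\qquad \varepsilon\in\{0,1\},
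\]
with $t$ circling the origin once. Suppose $\mu+\varepsilon\geq3$. Then $ds/y$ is a holomorphic form on the compact model curve. Its periods scale as $t^{(2-\varepsilon)/(2\mu)-1/2}$, so $\tau^2$ multiplies them by $e^{2\pi i(2-\varepsilon)/\mu}\neq1$. However, cycles over $D_1$ are disjoint from $v$, so $\tau^2$ fixes them in $H_1(Y_\xi;\Q)$. By the intersection form, it then fixes them in the homology of the compact model as well. This contradiction shows that $\mu+\varepsilon=2$. In all cases $(m,m')=(4,0)$ or $(3,1)$.

\emph{Step 3: the residues.} Now $\tau^2$ is a single or double full twist along $\partial D_1$. If $v'$ is a lift of $\partial D_1$, then $\tau^2\delta=\delta+n'\langle\delta,v'\rangle v'$ with $n'\in\{2,4\}$, also on the surface punctured at the poles. So $v$ and $v'$ are proportional in $H_1(Y_\xi;\Q)$.

They would be independent if the cover of $C\setminus(D_0\cup D_1)$ were connected. Therefore this cover splits into two sheets, and we may orient $v'$ so that $v-v'$ bounds one of them. It follows that $n=n'$ is even, so $\gB\neq L_\infty$. Moreover \eqref{tau} gives $J_v=J_{v'}$. By the residue theorem on one sheet, $\sum\pm\rho_s=0$, summed over the places outside $D_1$.

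The only possible pole in $D_1$ is its centre $s$, when $\gB\subset L_s$. Its residue is single-valued around $\gB$ by \eqref{PL}, but the factor $\xi_0^{1/2}$ changes sign there. So this residue vanishes. Finally, the square roots of distinct linear forms are linearly independent over $\C(\xi)$. Hence the residues cancel separately over each point of $\Gamma$.
\end{proof}

\subsection{Conics}

Let $(m,m')=(2,0)$. Then $Q_\xi=q_\xi(s)r(s)^2ds^2$ with $q_\xi$ quadratic and $r$ rational. At a place with $e_0=-2n\leq0$, the function
\[
R_s=\frac{\rho_s^2}{w}=\frac{\pi_s^2}{\xi_0^{2n-1}w}
\]
is a rational first integral. On $L_s$ the form $\pi_s$ is a nonzero multiple of $\xi_1^n$. If $n=0$, the place lies over $O$, since otherwise $R_s=\const\cdot\xi_0/w$ could not be constant on the conic $\Gamma^*$.

Suppose that two places $s,s'$ have $n\geq1$, with $s$ not over $O$. The line $L_s$ is a pole of $R_s$, so it is invariant, and $R_{s'}$ is constant on it. But $R_{s'}|_{L_s}$ has a pole at the point $L_s\cap L_{s'}$, which represents a chord and not a tangent. So at most one place has $n\geq1$, and we put it at $s=\infty$. Then $r$ has no finite pole, except possibly a simple one at a common zero of $q_0$ and $q_1$. This is (R2).

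\subsection{Cubics}

In the two remaining cases, Lemma~\ref{l:mon} gives the following rule.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{A place with $e_0\leq0$ and $e_0\in2\mu\Z$ is not the only place over its point.}
\end{equation}
Note that a place with $\nu=m$ is always the only one over its point.

Let $(m,m')=(3,1)$. By Lemma~\ref{l:loc}(ii), a flex has $e_0\in\{0,-1,-3\}$, and \eqref{rule} excludes $0$. So there is at most one flex. Thus $\Gamma$ is the cuspidal cubic $(1:s^2:s^3)$, and its flex $s=\infty$ is the place with $e_0$ odd.

The cusp has $e_0\in\{0,-2,-3\}$, hence $e_0=-2$, and its residue vanishes. All other places have $e_0\geq2$ by \eqref{rule}. Therefore
\[
Q_\xi=(\xi_0+\xi_1s^2+\xi_2s^3)\,\psi(s)^2s^{-4}ds^2,
\]
where $\psi$ is a polynomial without linear term. Some place has $e_0\geq4$, so $\psi$ is not constant and $\deg\psi\geq2$. Then the flex has $e_0=-1-2\deg\psi\leq-5$, a contradiction.

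\subsection{Quartics}

Let $(m,m')=(4,0)$, so that every $e_0$ is even. A place of type $(2,4)$ would have $e_0<0$ and $e_0\in4\Z$ by Lemma~\ref{l:loc}, contrary to \eqref{rule}. Every other non-ordinary place has $e_*=0$, that is, $e_0\in\{0,-\mu,-\nu\}$. By \eqref{rule}, type $(1,4)$ is excluded, and a place with $e_0=0$ can occur only if $O$ is a point of $\Gamma$ with several branches. In particular, flexes can lie only over such a point.

By \eqref{pl}, the numbers $\mu+\nu-3$ sum to $6+6\mathsf g$. A place of type $(3,4)$ would be the only singular point of $\Gamma$, and the sum would be $4$. So there is none. B\'ezout's theorem, applied to the tangents at $O$, shows that the places over $O$ contribute at most $2$. The only other non-ordinary places are cusps of type $(2,3)$ with $e_0=-2$, and at least one of these must occur.

Such a cusp has $e_*=e_1$, so it does not lie over $O$ and its tangent passes through $O$. This tangent has contact three at the cusp, so $O$ is not a multiple point and contributes nothing. There are at most $3-\mathsf g$ cusps, each contributing $2$. Hence $\mathsf g=0$, and $\Gamma$ has three cusps whose tangents meet at $O$.

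Put the cusps at $s=\infty,0,-1$. The three lines joining them form a basis in which
\[
Q_\xi=\Big(\xi_1+\frac{\xi_2}{s^2}+\frac{\xi_3}{(1+s)^2}\Big)r^2ds^2
\]
with $r$ rational. The cuspidal tangents span the plane $\sum\xi_j=0$, which is therefore $\cV_0$. We have $e_0=-2$ at the cusps, and $e_0\geq2$ elsewhere by \eqref{rule}. So $r=c_0+c_1/s+c_2/(1+s)$. The residues at $s=0$ and $s=-1$ vanish by Lemma~\ref{l:mon}, which gives $c_2=-c_0$ and $c_1=c_0$. Thus
\[
r=c_0\,\frac{1+s+s^2}{s(1+s)},
\]
and $c_0$ can be absorbed into the $q_i$. This is (R3), and the proof of Proposition~\ref{p:nondeg} is complete. \qed

\end{document}
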